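\documentclass[amsmath,amssymb,nofootinbib]{revtex4}
\usepackage{bm,slashed}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title{\textbf{Mass spectrum and convergence of the perturbation series\\ for the L\'evy--Schr\"odinger relativistic equation}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We couple the modified Dirac propagator of Cufaro Petroni and Pusterla to an abelian vector boson in four Euclidean dimensions, and remove the ultraviolet cutoff without counterterms. With at least three masses we prove that (1) in a bounded region the Schwinger functions exist at every real coupling and are ratios of entire functions, and (2) in infinite volume, for a massive boson, every Feynman diagram converges and the whole perturbation series has a positive radius of convergence. Moreover (3) for a general regular modification these properties hold if and only if a single one-loop integral is finite.
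\end{abstract}

\maketitle

\section{Introduction and notations}

In this note we take up the Feynman rules that Cufaro Petroni and Pusterla~\cite{CP} drew from the relativistic L\'evy--Schr\"odinger equation, and we ask whether their diagrams can be summed. In~\cite{CP} the mass $m$ of the Dirac propagator is replaced by $m\sqrt{1+f(p^2/m^2)}$. Every positive root $x_i$ of $x-f(x)=1$ gives a mass $M_i=m\sqrt{x_i}$, attached to the L\'evy process with logarithmic characteristic $1-\sqrt{1+\bm u^2/M_i^2}$. A cubic $f$, namely three masses, makes the one-loop self-energy finite. The convergence of the higher diagrams is inferred from this in~\cite{CP,CP2} without a proof. We will show that the one-loop integral controls every diagram, the sum of the diagrams, and the theory at strong coupling in a bounded region.

Fermionic series are known to converge in the presence of cutoffs~\cite{caianiello,SW}. For four-dimensional fermions exchanging a vector boson of mass $\mu$, the expansions of~\cite{mastropietro} require $g^2\Lambda^2/\mu^2$ to be small, so that the cutoff $\Lambda$ must stay finite. The cutoff has been removed in two dimensions, for the Yukawa model, whose series is Borel summable~\cite{seiler,renouard,lesniewski}, and for vector interactions~\cite{BFM,FMR}. The closest four-dimensional result known to us is~\cite{DFG}. It treats a local quartic interaction with a propagator decaying as $|k|^{-a}$, $2<a<4$, at weak coupling and with a mass counterterm. Here we need neither a counterterm nor a power gain over $|k|^{-2}$, and in a bounded region the coupling is arbitrary.

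We work on Euclidean $\mathbb{R}^4$ with hermitian matrices $\gamma_a$, and we write $\jb{k}=\sqrt{1+k^2}$. For operators, $\|\cdot\|_p$ is the norm of the Schatten class $\mathcal{S}_p$ and $\det_4$ is the regularized determinant~\cite{simon}. Constants $C$ may change from line to line, but never depend on the ultraviolet cutoff. The propagator of~\cite{CP} is
\begin{equation}
\hat S(k)=\frac{1}{i\slashed{k}+\cM(k)},\qquad \cM(k)=m\sqrt{1+f(-k^2/m^2)},
\end{equation}
and $\|\hat S\|=1/E$ with $E=\sqrt{k^2+\cM^2}$. We call $f$ \emph{regular} when
\begin{itemize}
\item $\cM$ is real and smooth, and $\inf\cM>0$;
\item $|\partial^\alpha\cM|\le C\cM\jb{k}^{-|\alpha|}$ for $|\alpha|\le6$;
\item $\cM/k^2$ is a monotone function of $|k|$ for large $|k|$.
\end{itemize}
The scalar part of the one-loop integral of~\cite{CP} converges or diverges together with
\begin{equation}
I=\int\frac{\cM(k)}{\jb{k}^2E(k)^2}\,d^4k .
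\end{equation}

\section{Mass spectrum and the free propagator}

Given $N$ masses $0<M_1\le\dots\le M_N$ and $m\ge M_1$, the polynomial defined by $1+f(x)-x=\prod_i(1-m^2x/M_i^2)$ produces this spectrum. For $N=3$ it is the polynomial of~\cite{CP}. We have
\begin{equation}\label{poly}
E(k)^2=m^2\prod_{i=1}^N\left(1+\frac{k^2}{M_i^2}\right).
\end{equation}
Hence $\cM^2$ is a polynomial in $k^2$ with nonnegative coefficients, $f$ is regular, and $I<\infty$ exactly when $N\ge3$. Another regular example is $\cM=m\jb{k}^2\log^b(e+k^2)$, for which $I<\infty$ exactly when $b>1$.

Let now $f$ be any regular function with $I<\infty$. If $\cM/k^2$ were eventually nonincreasing we would have $\cM/E^2\ge C^{-1}\jb{k}^{-2}$, and $I$ would diverge. So $\cM/k^2$ is eventually nondecreasing and $E\le C\cM$. It follows that the nonincreasing function $\varepsilon(r)=\sup_{|k|\ge r}\jb{k}^2/E(k)$ obeys
\begin{equation}\label{eps}
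\int_1^\infty\varepsilon(r)\,\frac{dr}{r}<\infty,\qquad
\|\partial^\alpha\hat S(k)\|\le C\,\varepsilon(|k|)\jb{k}^{-2-|\alpha|}\quad(|\alpha|\le6).
\end{equation}
Since $E$ is radial and $|\nabla\log E|\le C/\jb{k}$, we also have
\begin{equation}\label{temperate}
E(k)\le C\jb{k-p}^CE(p).
\end{equation}
In the case~(\ref{poly}) with $N\ge3$ one has $\varepsilon(r)\le Cr^{2-N}$.

\section{The interacting theory}

Let $A_a$ be the centered Gaussian field with covariance $\delta_{ab}D(x-y)$, where $\hat D(q)=(q^2+\mu^2)^{-1}$ and $\mu\ge0$. As in the amplitudes of~\cite{CP,CP2} the vertex is $\gamma_a$, so that the interaction is $ig\int\chi\,\bar\psi\slashed{A}\psi$. Here $\chi\in C_c^\infty$, with $0\le\chi\le1$ and $\chi\not\equiv0$, selects the interaction region. We put $\lambda=g^2$.

Let $0\le\theta\le1$ be smooth and radial, equal to $1$ for $|k|\le1$ and to $0$ for $|k|\ge2$, and let $\theta_J(k)=\theta(2^{-J}k)$. The cutoff propagator is $S_J=s_J^2$, where $s_J=\theta_Js$ and $s$ is the principal square root of $S$. For Schwartz spinors $u_i,v_i$ the $2r$-point fermion Schwinger function is given by the Matthews--Salam formula~\cite{MS,seiler}
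\begin{equation}\label{MS}
G_{J,\chi}=\frac{Z_J^{(r)}}{Z_J^{(0)}},\qquad
Z_J^{(r)}(\lambda)=\partial_{z_1}\cdots\partial_{z_r}\Ex\det(1+igK_J+\rho_J)\Big|_{z=0},
\end{equation}
where $K_J=s_J\chi\slashed{A}s_J$ and $\rho_J=\sum_{i\le r}z_is_J|v_i\rangle\langle u_i|s_J$. Its Taylor series in $\lambda$ is the Feynman expansion. Our result is the following, for every regular $f$.

\medskip
\noindent\textbf{(A)} \emph{If $I=\infty$, the coefficient of $\lambda$ in the two-point function diverges as $J\to\infty$ for suitable test functions.}

\medskip
\noindent\textbf{(B)} \emph{Let $I<\infty$ and $\mu\ge0$, and fix $\chi$. There are real constants $c_J$, which cancel in~(\ref{MS}), such that every $e^{-\lambda c_J}Z_J^{(r)}$ converges locally uniformly on $\mathbb{C}$ to an entire function $Z^{(r)}$. For all $\lambda\ge0$ we have $Z^{(0)}(\lambda)>0$, so that $G_\chi=\lim_JG_{J,\chi}=Z^{(r)}/Z^{(0)}$ exists, and}
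\begin{equation}\label{unif}
|G_\chi(\lambda)|\le\prod_{i\le r}\|\cM^{-1/2}u_i\|_{L^2}\,\|\cM^{-1/2}v_i\|_{L^2}.
\end{equation}
\emph{For $N\ge3$ masses the $c_J$ can be chosen so that all the $Z^{(r)}$ have order at most $2/(N-2)$.}

\medskip
\noindent\textbf{(C)} \emph{Let $I<\infty$ and $\mu>0$. Once the odd fermion loops are cancelled by Furry's theorem, every diagram of every fermion Schwinger function converges absolutely at $J=\infty$, $\chi=1$. There is $\lambda_0>0$, independent of $r$ and of the test functions, such that the series of these diagrams, grouped by order, converges for $|\lambda|<\lambda_0$. Its sum is the limit of $G_\chi(\lambda)$ as $\chi\to1$ pointwise.}
\medskip

We will repeatedly use charge conjugation. If $\mathcal{C}\gamma_a^T\mathcal{C}^{-1}=-\gamma_a$, the map $\tau(X)=\mathcal{C}X^T\mathcal{C}^{-1}$ reverses products and preserves traces, determinants, ranks and norms. Since $\tau(s_J)=s_J$, we have
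\begin{equation}\label{furry}
\tau(K_J)=-K_J,\qquad \tr K_J^n=0\quad(n\text{ odd}).
\end{equation}

Statement (A) can be settled at once. Take $\phi\ne0$ with $\hat\phi\in C_c^\infty$, and choose $u,v$ with $Sv=S^*u=\phi$. For large $J$ the coefficient of $\lambda$ is $-\langle\chi\phi,\Sigma_J\chi\phi\rangle$, where
\[
\hat\Sigma_J(p)=\int\frac{d^4k}{(2\pi)^4}\,\frac{\theta_J(k)^2\,[4\cM(k)+2i\slashed{k}]}{E(k)^2\,[(p-k)^2+\mu^2]} .
\]
The hermitian part of $\hat\Sigma_J(p)$ is a positive scalar, and if $I=\infty$ it tends to $+\infty$ for every $p$. Since $\phi$ is analytic, $\chi\phi\neq0$. Fatou's lemma then gives (A).

\section{Arbitrary coupling in a bounded region}

In this section we prove (B), and the constants may depend on $\chi$ and on the test functions. Regularized determinants were used for such a purpose by Seiler~\cite{seiler}. To reach every complex coupling we split $K_J$ into a small part and a part of finite rank, and show that the latter costs only a polynomial factor.

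\subsection{High and low momenta}

For a series of operators $Y=\sum_n\xi_nY_n$, with independent standard Gaussian $\xi_n$, put
\[
\eta(Y)^4=2\,\Ex\|Y\|_4^4+\sum_{n,n'}|\tr Y_n^*Y_{n'}|^2 .
\]
The last sum is $\|T_Y\|_4^4$, where $T_Y:\ell^2\to\mathcal{S}_2$ sends the $n$-th basis vector to $Y_n$. For deterministic $X,X'$ we therefore have $\eta(XYX')\le\|X\|\|X'\|\eta(Y)$. If the $Y_n$ are self-adjoint, Wick's rule and $|\tr(Y_nY_{n'})^2|\le\tr Y_n^2Y_{n'}^2$ give
\begin{equation}\label{wick}
\Ex\|Y\|_4^4\le3\tr\left[(\Ex Y^2)^2\right].
\end{equation}

Take a real $\chi_1\in C_c^\infty$ equal to $1$ on the support of $\chi$, and close a cube containing its support into a torus $\mathbb{T}$. Let $w$ be the Fourier multiplier $E^{-1/2}$, on $\mathbb{R}^4$ or on $\mathbb{T}$. By~(\ref{temperate}) the operator $\Omega=w^{-1}\chi_1w:L^2(\mathbb{R}^4)\to L^2(\mathbb{T})$ has a momentum kernel bounded by $C\jb{k-p}^{-5}$. Thus $\Omega$ is bounded and $\Omega\theta_J$ is Hilbert--Schmidt. Writing $s=wU$, with $U$ a unitary multiplier, we have
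\begin{equation}\label{KB}
K_J=\theta_JK\theta_J,\qquad K=U\Omega^*B\,\Omega U,\qquad B=w\chi\slashed{A}w\quad\text{on }L^2(\mathbb{T}).
\end{equation}
Expanding $A$ in an orthonormal basis of its Cameron--Martin space makes $B$ a Gaussian series with self-adjoint terms.

For $L\ge1$ let $B_L$ be the compression of $B$ to the modes $|k|\ge L$, and put $\varphi=1_{\{|k|\ge L\}}/E$. Multiplication by $\chi$ maps the Cameron--Martin space boundedly into $H^1(\mathbb{T})$; for $\mu=0$ this follows from Sobolev's inequality. Up to a constant, $\Ex B_L^2$ and $\|T_{B_L}\|_4$ are then bounded by their values when $\chi A$ is replaced by the field on $\mathbb{T}$ with covariance $\jb{q}^{-2}$. For that field $\Ex B_L^2$ and $T_{B_L}^*T_{B_L}$ are diagonal in momentum, and we find
\begin{equation}\label{diag}
\Ex B_L^2\le C\varphi(k)\sum_p\frac{\varphi(p)}{\jb{k-p}^2},\qquad
\|T_{B_L}\|_4^4\le C\sum_q\frac{(\varphi*\varphi)(q)^2}{\jb{q}^4}.
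\end{equation}

Let $\kappa=\kappa(L)=\sum_{i\ge0}\varepsilon(2^iL)$ and $\nu(k)=1_{\{|k|\ge L\}}\varepsilon(|k|)\jb{k}^{-4}$, so that $\sum\nu\le C\kappa$. We have
\begin{equation}\label{sums}
\sum_k\varphi(k)^2\le C\kappa^2,\qquad
\sum_p\frac{\varphi(p)}{\jb{k-p}^2}\le C\kappa,\qquad
(\varphi*\varphi)(q)\le C\kappa\,\varepsilon\big(\max\{L,|q|/2\}\big).
\end{equation}
The first bound follows from $\varphi^2\le\varepsilon(L)\nu$. In the second, the terms with $|k-p|<L$ add up to at most $C\varepsilon(L)$, and every other term is at most $\nu(p)+\nu(k-p)$. In the third we may by symmetry keep only the terms with $|q-k|\ge|k|$, and for these $\varphi(k)\varphi(q-k)\le\nu(k)\,\varepsilon(\max\{L,|q|/2\})$.

From~(\ref{wick}), (\ref{diag}) and~(\ref{sums}) we obtain
\begin{equation}\label{small}
\eta(B_L)^4\le C\kappa^4+C\kappa^2\varepsilon(L)^2\log2L .
\end{equation}
This vanishes as $L\to\infty$, because by~(\ref{eps}) $\kappa\to0$ and $\varepsilon(L)\log L$ is bounded.

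The same computation with $\varphi=1/E$ gives $\eta(B)<\infty$, and~(\ref{wick}) applied to the tails shows that the series for $B$ converges in $\mathcal{S}_4$. By Fernique's theorem~\cite{bogachev} $\|B\|$ has Gaussian tails, so that $\Ex(1+\|B\|)^p\le(Cp)^p$ for $p\ge1$. Moreover $\|K_J\|_1\le\|\Omega\theta_J\|_2^2\|B\|$. The Fredholm series in~(\ref{MS}) can then be integrated term by term, and $Z_J^{(r)}$ is an entire function of $\lambda$.

\subsection{A bound on the determinant}

We need a variant of an inequality of~\cite{seiler}: for trace class $X=X_1+X_2$,
\begin{equation}\label{det}
|\det(1+X)|\le\exp\left(\re\tr X+\tfrac12\|X_1\|_2^2+3\|X_2\|_1\right).
\end{equation}
Indeed, in a Schur orthonormal system the eigenvalues of $X$ are diagonal elements $x_i+y_i$, with $\sum|x_i|^2\le\|X_1\|_2^2$ and $\sum|y_i|\le\|X_2\|_1$. Furthermore
\[
|(1+x+y)e^{-x-y}|\le\left(e^{|x|^2/2}+|y|e^{|x|}\right)e^{|y|}\le e^{|x|^2/2+3|y|},
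\]
and Lidskii's theorem gives~(\ref{det}).

Let $Y$ be obtained from $K_J$ by replacing $B$ with $B_L$ in~(\ref{KB}). Then $K_J-Y$ has rank at most $CL^4$, and $\eta=\eta(Y)\le C\eta(B_L)$. For $\lambda$ in any given disc we can therefore choose $L$, independent of $J$, such that
\begin{equation}\label{beta}
\beta=|\lambda|\eta^2\le1/64 .
\end{equation}
Let $|z_i|\le1$ and $\Delta=\det(1+igK_J+\rho_J)$. By~(\ref{furry})
\[
\Delta^2=\det\left[(1+igK_J+\rho_J)(1-igK_J+\tau\rho_J)\right]=\det(1+\lambda Y^2+R),
\]
where $R$ has rank at most $n=\lceil CL^4\rceil$ and $\|R\|_1\le Cn(1+|\lambda|)(1+\|B\|)^2$. Since $\det(1+\lambda Y^2+\zeta R)$ is a polynomial of degree at most $n$ in $\zeta$, the maximum principle yields
\begin{equation}\label{rank}
|\Delta|^2\le(1+\|R\|_1)^n\max_{|\zeta|=(1+\|R\|_1)^{-1}}|\det(1+\lambda Y^2+\zeta R)| .
\end{equation}

By Markov's inequality $\|Y\|_4\le\eta$ with probability at least $1/2$. Borell's inequality~\cite{borell,bogachev} states that a set of Gaussian measure at least $1/2$, enlarged by $x$ times the Cameron--Martin unit ball, has measure at least $1-e^{-x^2/2}$. For the law of $Y$ that ball lies in the $\mathcal{S}_2$ ball of radius $\|T_Y\|\le\eta$. Hence there is a random $t\ge0$ such that
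\[
Y=Y'+Y'',\qquad\|Y'\|_4\le\eta,\qquad\|Y''\|_2\le\eta t,\qquad\mathbb{P}(t>x)\le e^{-x^2/2}.
\]
We apply~(\ref{det}) with $X_1=\lambda(Y'^2+Y'Y''+Y''Y')$ and $X_2=\lambda Y''^2+\zeta R$. Since $\|X_1\|_2\le\beta(1+2t)$ and $\|X_2\|_1\le\beta t^2+1$, the bound~(\ref{rank}) becomes
\begin{equation}\label{pointwise}
|\Delta|^2\le(1+\|R\|_1)^n\exp\left(\re(\lambda\tr Y^2)+5+4\beta t^2\right).
\end{equation}

By~(\ref{beta}) we have $\Ex e^{16\beta t^2}\le2$. The matrix $(\tr Y_nY_{n'})$ is $T_{Y^*}^*T_Y$, and its Hilbert--Schmidt norm is at most $\eta^2$. Thus $Q=\re[\lambda(\tr Y^2-\Ex\tr Y^2)]$ is a centered Gaussian quadratic form whose eigenvalues satisfy $\sum q_i^2\le\beta^2$, and
\[
\Ex e^{4Q}=\prod_i(1-8q_i)^{-1/2}e^{-4q_i}\le e^{32\beta^2}\le2 .
\]
H\"older's inequality with exponents $2,4,4$ in~(\ref{pointwise}) finally gives, uniformly in $J$,
\begin{equation}\label{L2}
\Ex|\Delta|^2\le\exp\left[\re(\lambda\,\Ex\tr Y^2)+CL^4\log(2+L+|\lambda|)\right].
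\end{equation}

\subsection{Removal of the cutoff}

Since $\gamma_5s\gamma_5=s^*$, we have $\gamma_5(iK_J)\gamma_5=(iK_J)^*$. Hence $\tr K_J^2$ is real, and we take $c_J=\frac12\Ex\tr K_J^2$. From the rank of $K_J-Y$ we get
\begin{equation}\label{vac}
|2c_J-\Ex\tr Y^2|\le\Ex\big[\|K_J-Y\|_1\|K_J+Y\|\big]\le CL^2\left(\Ex\|B-B_L\|_2^2\right)^{1/2},
\end{equation}
which is finite and independent of $J$. By~(\ref{L2}), $e^{-\lambda c_J}\Delta$ is then bounded in mean square, uniformly in $J$ and locally uniformly in $\lambda$.

With $X=igK_J+\rho_J$ we have
\[
\Delta={\det}_4(1+X)\,\exp\left(\tr X-\tfrac12\tr X^2+\tfrac13\tr X^3\right).
\]
Almost surely $K_J\to K$ in $\mathcal{S}_4$, while $\rho_J$ converges in $\mathcal{S}_1$. So the factor $\det_4$ converges, as do all the traces containing $\rho_J$. By~(\ref{furry}) the only other term in the exponent of $e^{-\lambda c_J}\Delta$ is $\frac\lambda2(\tr K_J^2-\Ex\tr K_J^2)$. It converges in mean square, because $T_{K_J}\to T_K$ and $T_{K_J^*}\to T_{K^*}$ in $\mathcal{S}_4$.

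Thus $e^{-\lambda c_J}\Delta$ converges in probability, and by uniform integrability also in mean. As $\Delta$ is affine in each $z_i$, the derivative in~(\ref{MS}) is a linear combination of the values at $z\in\{0,1\}^r$. Vitali's theorem now gives the entire limits $Z^{(r)}$.

Let next $g$ be real. Then $1+igK=U\mathcal{L}U$ with $\mathcal{L}=U^{-2}+ig\Omega^*B\Omega$, and the hermitian part of $\mathcal{L}$ is the strictly positive multiplier $H=\cM/E$. So $1+igK$ is injective, and since $K$ is compact it is invertible. The function $\det_4(1+igK)$ is real by the $\gamma_5$ symmetry, never vanishes, and equals $1$ at $g=0$. It is therefore positive, and so is the limit $F$ of $e^{-\lambda c_J}\det(1+igK_J)$. This gives
\[
Z^{(0)}=\Ex F>0,\qquad Z^{(r)}=\Ex\left[F\det\big(\langle u_i,w\mathcal{L}^{-1}wv_j\rangle\big)_{i,j\le r}\right].
\]
We conclude as in the argument of Vafa and Witten~\cite{VW}. If $\mathcal{L}u=H^{1/2}v$, then $\|H^{1/2}u\|^2=\re\langle u,\mathcal{L}u\rangle\le\|H^{1/2}u\|\|v\|$. Hence $\|H^{1/2}\mathcal{L}^{-1}H^{1/2}\|\le1$. Since $w=\cM^{-1/2}H^{1/2}$, Gram's inequality gives~(\ref{unif}).

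It remains to bound the order for $N\ge3$ masses. By~(\ref{small}) we have $\eta^2\le CL^{4-2N}\sqrt{\log2L}$, so that for large $|\lambda|$ the condition~(\ref{beta}) holds with
\[
L^{2N-4}=|\lambda|\log|\lambda| .
\]
For $N=3$, the first bound in~(\ref{diag}) with $\varphi=1/E$ gives
\[
\Ex\|B-B_L\|_2^2\le C\sum_{|k|<L}\sum_p\jb{k}^{-3}\jb{p}^{-3}\jb{k-p}^{-2}\le C\sum_{|k|<L}\jb{k}^{-4}\le C\log2L .
\]
Then $|\lambda|$ times~(\ref{vac}) is at most $CL^4$. For $N\ge4$ we keep by symmetry the terms with $|p|\ge|k|$ and use~(\ref{sums}), to find
\[
|\Ex\tr Y^2|\le C\,\Ex\|B_L\|_2^2\le C\sum_{|k|\ge L}\jb{k}^{-N}\kappa(|k|)\le CL^{6-2N}.
\]
In this case $\Ex\|K\|_2^2<\infty$, so the $c_J$ converge and we may replace them by $0$. Also $|\lambda|L^{6-2N}\le L^2$. In both cases~(\ref{L2}) yields $\log|Z^{(r)}|\le CL^4\log|\lambda|=|\lambda|^{2/(N-2)+o(1)}$, and (B) is proved.

\section{Feynman diagrams of every order}\label{diagrams}

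From here on $\mu>0$, and the constants do not depend on $\chi$. Write $S_J=\sum_{j=0}^JS^{(j)}$, with $\hat S^{(j)}=(\theta_j^2-\theta_{j-1}^2)\hat S$ and the convention $\theta_{-1}=0$. Put
\[
\varepsilon_j=C_0\max_{0\le i\le j}2^{(i-j)/2}\,\varepsilon(\lfloor2^{i-1}\rfloor),
\]
so that $\sum\varepsilon_j<\infty$ and $1\le\varepsilon_{j-1}/\varepsilon_j\le\sqrt2$. Let $P_j(x)=4^j(1+2^j|x|)^{-6}$. For $C_0$ large, (\ref{eps}) and integration by parts give the first of the bounds
\begin{equation}\label{slices}
\|S^{(j)}(x)\|\le\varepsilon_jP_j(x),\qquad0\le D(x)\le C\sum_{j\ge0}P_j(x),
\end{equation}
and the second follows from $D(x)\le C|x|^{-2}(1+|x|)^{-4}$. The function $\sigma=\sum_j\varepsilon_jP_j$ dominates every partial sum of the $S^{(j)}$. By scaling,
\begin{equation}\label{sigma}
\|\sigma\|_{L^1}+\|\sigma\|_{L^2}+\|D*\sigma\|_{L^\infty}\le C\sum_j\varepsilon_j<\infty .
\end{equation}

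Consider a connected diagram with external fermion legs and no odd fermion loop. We replace its internal lines by $\sigma$ and $D$, and integrate over all vertices but one. Following the multiscale form of Weinberg's argument~\cite{weinberg}, we give each line a scale $j$ through~(\ref{slices}), and we build a spanning tree by taking the lines in order of decreasing scale. A tree line integrates to $C4^{-j}$, and any other line is at most $C4^j$. Apart from the factors $\varepsilon_j$ and a constant depending on the diagram, we get
\[
\prod_{j\ge1}\prod_{\Gamma}2^{\,4-v(\Gamma)-e(\Gamma)} .
\]
Here $\Gamma$ runs over the connected components formed by the lines of scale at least $j$, $v\ge2$ is the number of vertices of $\Gamma$, and $e$ is the number of half-lines at these vertices that are not in $\Gamma$. Indeed $\Gamma$ has $\ell=(3v-e)/2$ lines, $v-1$ of them in the tree, and $2\ell-4(v-1)=4-v-e$.

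The case $e=0$ is excluded by connectedness. If $e=1$, the free half-line is bosonic, $v$ is odd, and all vertices of $\Gamma$ lie on fermion loops in $\Gamma$, one of which would be odd. Since $v+e$ is even, every factor is thus at most $1/4$ unless $v=e=2$, when it equals $1$. In that case $\Gamma$ is a \emph{bubble}: two parallel lines, at least one of them fermionic. Distinct bubbles have no common vertex.

Let $j_*$ be the largest scale of the lines outside bubbles, or $0$ if there are none. The components containing such a line give a factor $4^{-j_*}$. A bubble with scales $j_1\ge j_2$ carries a factor at most $\varepsilon_{j_2}$. It also gives a factor $1/4$ for each $j$ with $\max\{j_2,j_*\}<j\le j_1$, because there its upper line is a component by itself. The sum over $j_1$ and $j_2$ is then at most $(j_*+2)\sum_j\varepsilon_j$. A diagram with $\ell$ lines is therefore bounded by
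\[
C^{\ell}\sum_{j_*\ge0}4^{-j_*}(j_*+2)^{\ell}<\infty .
\]
The external legs are dominated by $\sigma*|u_i|$ and $\sigma*|v_i|$, which are bounded and integrable, and this controls the last vertex. Every diagram thus converges absolutely. By dominated convergence it is the limit of its cutoff versions as $J\to\infty$ and $\chi\to1$.

\section{The sum of the series in infinite volume}\label{sum}

The number of diagrams grows factorially, so we must use the cancellations between them. As in~\cite{lesniewski} we first integrate the boson. This leaves the Grassmann weight $e^V$, with
\[
V=-\frac\lambda2\iint\mathcal{J}_a(x)D(x-z)\mathcal{J}_a(z)\,dx\,dz,\qquad\mathcal{J}_a=\chi\bar\psi\gamma_a\psi .
\]
Let $\Psi(X)$ collect $\psi$ and $\bar\psi$, where $X$ stands for the position and the discrete indices. We consider even functionals $W=\sum_{n\ge2}\int W_n\Psi^n$, with antisymmetric kernels $W_n=\sum_p\lambda^pW_{n,p}$ that are formal series in $\lambda$ and may contain delta functions. Constant terms are always dropped. We put
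\[
|W_n|=\sum_p|\lambda|^p\sup_{X_1}\int|W_{n,p}|\,dX_2\cdots dX_n,\qquad\|W\|_h=\sum_nh^n|W_n| .
\]
A finite norm thus implies that the series converges.

\subsection{One scale}

Suppose that a covariance has the Gram form $\langle a_X,b_Y\rangle$ with $\|a_X\|,\|b_Y\|\le\delta$, and that its $L^1$ norm in either variable is at most $\alpha$. Gaussian convolution turns $e^W$ into $\exp\sum_{p\ge1}\mathcal{E}_p(W)/p!$, where $\mathcal{E}_p$ is the $p$-th cumulant. It is known~\cite{lesniewski,SW} that
\begin{equation}\label{cumulant}
|(\mathcal{E}_1W-W)_l|\le\sum_{n>l}\binom nl\delta^{n-l}|W_n|,\qquad
\frac{\|\mathcal{E}_p(W)\|_h}{p!}\le\left(\frac{2\alpha}{\delta^2}\right)^{p-1}\|W\|_{h+2\delta}^p\quad(p\ge2).
\end{equation}
We recall the argument, which is multilinear and so applies to our formal series. The first bound is Gram's inequality. For the second, Theorem~3 and Lemma~8 of~\cite{SW} write $\mathcal{E}_p$ as a sum over trees on $p$ vertices, in which the other contractions form an average of determinants with the same Gram constant $\delta$. There are $(p-2)!/\prod(d_i-1)!$ trees with degrees $d_i$, and their lines give $\alpha^{p-1}=(\alpha/\delta^2)^{p-1}\prod\delta^{d_i}$. A kernel of degree $n_i$ gives $d_i!\binom{n_i}{d_i}(h+\delta)^{n_i-d_i}|W_{n_i}|$. Using $\prod d_i\le2^{p-2}$ and summing over the $d_i$ we get~(\ref{cumulant}).

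For $S^{(j)}$ we may take $\delta_j^2=4^j\varepsilon_j$ and $2\alpha_j=4^{-j}\varepsilon_j$, if $C_0$ is large enough. Then $2\alpha_j/\delta_j^2=16^{-j}$. We put $V^J=V$, and we define $e^{V^{j-1}}$ by convolving $e^{V^j}$ with the Gaussian of covariance $S^{(j)}$, for $j=J,\dots,0$.

\subsection{The two-point kernel}

The bounds~(\ref{cumulant}) treat $D$ as a contact interaction, and for $n=2$ they give a divergent sum over scales. Following an idea of~\cite{lesniewski,BFM}, we estimate this kernel by the Schwinger--Dyson equation instead.

Let $W=V^{j-1}$ and $\bar S=\sum_{i=j}^JS^{(i)}$. Let $\langle\cdot\rangle$ be the normalized expectation with weight $e^{V(\Phi)}$, where $\Phi=\Psi+\Psi'$ and $\Psi'$ has covariance $\bar S$. Up to signs, which play no role in the bounds,
\begin{equation}\label{gen}
\frac{\delta W}{\delta\Psi(X)}=\left\langle\frac{\delta V}{\delta\Psi(X)}(\Phi)\right\rangle,\qquad
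\log\langle e^{(\zeta,\Phi)}\rangle=(\zeta,\Psi)+\tfrac12(\zeta,\bar S\zeta)+W(\Psi+\bar S\zeta)-W(\Psi).
\end{equation}
The derivative of $V$ is a fixed linear combination of terms $\lambda\chi(x)\int dz\,\chi(z)D(x-z)\Phi(x)\Phi(z)\Phi(z)$. We expand its expectation in cumulants by~(\ref{gen}) and keep the part linear in $\Psi$. The pairing of the two fields at $z$ gives the mean current at $\Psi=0$, which vanishes by charge conjugation. Omitting indices and factors $\chi$, the kernel $W_2(x,y)$ is therefore a linear combination of
\[
\lambda\int dz\,D(x-z)\,(\bar S+2\bar SW_2\bar S)(x,z)\,(1+2\bar SW_2)(z,y)
\]
and
\[
\lambda\int dz\,dx_1dx_2dx_3\,D(x-z)\,\bar S(x-x_1)\bar S(z-x_2)\bar S(z-x_3)\,W_4(x_1,x_2,x_3,y).
\]

We fix $y$ and integrate the absolute values, first over $x$ and then over $z$. The first expression gives at most $C|\lambda|\|D*\sigma\|_{L^\infty}(1+\|\sigma\|_{L^1}|W_2|)^2$. The second gives at most $C|\lambda|\|D*\sigma\|_{L^\infty}\|\sigma\|_{L^2}^2|W_4|$. By~(\ref{sigma})
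\[
|W_2|\le C_1|\lambda|\left[(1+|W_2|)^2+|W_4|\right],
\]
with $C_1$ independent of $j$, $J$ and $\chi$. The inequality remains true when the left side is truncated at order $p$ and the norms on the right at order $p-1$. Induction on $p$ shows that
\begin{equation}\label{two}
|W_2|\le5C_1|\lambda|\qquad\text{whenever}\quad|W_4|\le1\quad\text{and}\quad5C_1|\lambda|\le1 .
\end{equation}

\subsection{All scales}

Put $\varepsilon_{-1}=\varepsilon_0$ and $h_j=100\,\delta_j$. Then $\frac12\le h_{j-1}/h_j\le2^{-3/4}$, so that
\begin{equation}\label{ratios}
h_{j-1}+2\delta_j\le h_j,\qquad16\left(\frac{h_{j-1}+\delta_j}{h_j}\right)^6\le16\,(0.605)^6<\frac45 .
\end{equation}
The initial interaction has $|V_4|\le C_2|\lambda|$, since $\|D\|_{L^1}=\mu^{-2}$. We claim that there is $\lambda_0>0$, independent of $J$ and $\chi$, such that for $|\lambda|\le\lambda_0$ and $-1\le j\le J$
\begin{equation}\label{induction}
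|V_2^j|\le5C_1|\lambda|,\qquad|V_4^j|\le|\lambda|\Big(C_2+\sum_{i>j}\varepsilon_i^2\Big),\qquad
r_j\equiv16^{-j}\sum_{n\ge6}h_j^n|V_n^j|\le|\lambda|\varepsilon_j^4 .
\end{equation}

This is true for $j=J$. If it holds for some $j\ge0$, then from $4^{-j}\le\varepsilon_j/\varepsilon_0$ we get
\[
y\equiv16^{-j}\|V^j\|_{h_j}=10^4\,4^{-j}\varepsilon_j|V_2^j|+10^8\varepsilon_j^2|V_4^j|+r_j\le C|\lambda|\varepsilon_j^2 .
\]
For $\lambda_0$ small we have $y\le\frac12$ and $32y^2\le\frac15|\lambda|\varepsilon_j^4$, uniformly in $j$. By~(\ref{cumulant}) the cumulants with $p\ge2$ contribute at most $\sum_{p\ge2}y^p\le2y^2$ to $16^{-j}\|V^{j-1}\|_{h_{j-1}}$. Through $\mathcal{E}_1$, a kernel of degree $n$ feeds only the degrees $l\le n$, with total weight at most $(h_{j-1}+\delta_j)^n|V_n^j|$. Hence~(\ref{ratios}) gives
\[
r_{j-1}\le\tfrac45r_j+32y^2\le|\lambda|\varepsilon_j^4\le|\lambda|\varepsilon_{j-1}^4,
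\]
\[
16^{-j}h_{j-1}^4\,|V_4^{j-1}-V_4^j|\le r_j+2y^2\le2|\lambda|\varepsilon_j^4 .
\]
Since $16^{-j}h_{j-1}^4\ge50^4\varepsilon_j^2$, the quartic kernel changes by at most $|\lambda|\varepsilon_j^2$. This proves the last two bounds of~(\ref{induction}) at $j-1$. In particular $|V_4^{j-1}|\le1$ for small $\lambda_0$, and then~(\ref{two}) proves the first.

By~(\ref{gen}) at $\Psi=0$, the connected Schwinger functions consist of the free propagator and of the kernels $n!\,V_n^{-1}$, contracted with $S_Jv_i$ and $S_J^*u_i$. These functions are bounded in $L^1\cap L^\infty$. The full Schwinger functions are finite sums of products of connected ones. So~(\ref{induction}) shows that the Taylor coefficients $G_{J,\chi,p}$ of $G_{J,\chi}$ satisfy
\begin{equation}
\sup_{J,\chi}\sum_p|G_{J,\chi,p}|\,\lambda_0^p<\infty .
\end{equation}

By Section~\ref{diagrams} every coefficient converges as $J\to\infty$, and then as $\chi\to1$. The limiting series therefore converge for $|\lambda|<\lambda_0$, and so do the sums, locally uniformly. At fixed $\chi$ the sum coincides near $\lambda=0$ with the meromorphic function $G_\chi$ of (B), and hence in the whole disc. This proves (C).

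The limit is given by the diagrams without cutoffs, so it is Euclidean covariant and independent of $\theta$. It is not Gaussian, because its connected four-point function begins with one-boson exchange.

\section{Quark and lepton families}

The quark and charged lepton parameters tabulated in~\cite{CP} correspond to~(\ref{poly}) with $N=3$ and $m=M_1$. Statements (B) and (C) apply to all of them. An entire function of order at most $2/(N-2)$ has Taylor coefficients bounded by
\[
|Z_p^{(r)}|\le(p!)^{-(N-2)/2+o(1)} .
\]
Thus every mass beyond the second improves the bound by a factor $(p!)^{-1/2}$. This is the exponent suggested by Parisi's heuristic comparison of the determinant with the Gaussian weight~\cite{parisi}. We have proved it only as an upper bound.

A massless boson is allowed in (B). Since~(\ref{unif}) is uniform in $\chi$, a diagonal argument gives infinite-volume limits along subsequences for every $\lambda\ge0$ and $\mu\ge0$. On the other hand $\mu>0$ is needed in (C). Indeed the vacuum polarization at zero momentum is proportional to
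\[
\int\tr(\gamma_a\hat S\gamma_b\hat S)\,d^4k=\delta_{ab}\int\frac{4\cM^2+2k^2}{E^4}\,d^4k,
\]
which does not vanish. Its insertion in a massless line produces the infrared divergence $\int d^4q/q^4$.

In Sections~\ref{diagrams} and~\ref{sum} charge conjugation served only to discard the mean current and the subdiagrams attached by a single boson line. With color vertices $\gamma_aT^b$ both vanish by global $SU(3)$ invariance. The diagrams and their sum then converge also for quarks exchanging a massive octet without self-interactions.

\section{Conclusions}

For a regular modification of the Dirac propagator, the finiteness of the one-loop self-energy decides whether the theory exists without renormalization. When it is infinite the first order already diverges. When it is finite the Schwinger functions in a bounded region exist at every real coupling, and for a massive boson the infinite-volume perturbation series has a positive radius of convergence. Among polynomial modifications the threshold is exactly three masses.

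These results concern the Euclidean theory defined by the Feynman rules of~\cite{CP}. Their vertex is not gauge covariant, and the residues of $1/E^2$ at distinct masses alternate in sign. We therefore make no claim about QCD, about unitarity, or about the poles of the interacting propagator, and we have not tried to optimize $\lambda_0$.

\end{document}
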